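\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\COMP}{COMP}

\title{Why Data Compression?\\ A Characterization of Minimum Description Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selten's measure of predictive success rests on an axiomatic characterization. Its recently proposed analogue, \textit{compression gain}, satisfies four of Selten's six axioms, but so do infinitely many other measures. This paper characterizes the Minimum Description Length (MDL) criterion behind compression gain, for general stochastic models. MDL is the only nondegenerate ranking of models that ignores uninformative detail in the data, never rejects a restriction satisfied by the unrestricted maximum-likelihood estimate, and lets the data decide between nested models. No continuity, additivity, or numerical representation is assumed, and the result extends to continuous outcomes. Weakening the first requirement and adding continuity yields a family of criteria, described here in full, that contains Selten's measure, a criterion based on restrictiveness, and MDL. Every member other than MDL is inconsistent: for almost every true distribution, it eventually prefers a false one.
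\end{abstract}

\section{Introduction}

When \citet{Selten1991} defended hit rate minus area as a measure of predictive success, he did not rest the case on examples. He listed properties that such a measure should have and showed that only one formula has them all. An argument of this kind tells an applied researcher what must be given up in order to use anything else.

\citet{Cueva2026} proposes to evaluate economic models by the Minimum Description Length (MDL) principle and establishes two sets of formal results. First, on Selten's area theories MDL yields a measure, compression gain, that satisfies Selten's monotonicity, continuity, and trivial-theory axioms but violates his two linearity axioms. Second, MDL combines analogues of the completeness and restrictiveness measures of \citet{Fudenberg2022,Fudenberg2026} into a complete ranking, where the original measures give only a Pareto frontier. These results make MDL one solution among many. The hit rate minus any continuous, strictly increasing function of the area that runs from zero to one satisfies the same four axioms, and any exchange rate between fit and flexibility completes a Pareto order.

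This paper shows that a few natural requirements leave no alternative to MDL. To see what is at stake, suppose that 100 tosses of a coin produce 60 heads. Model A puts the probability of heads at $0.6$ and model B puts it at $0.9$. One way to compare them, in the spirit of both area and restrictiveness, is to take each model's log-likelihood and subtract its average log-likelihood over all conceivable datasets. Table~\ref{tab:coin} shows that this rule selects B. Now suppose that every head was also given one of four labels at random, and that both models agree on how the labels were drawn. The labels say nothing about the coin, yet the rule switches to A. MDL selects A by the same margin in both cases.

\begin{table}[t]
\centering
\caption{Advantage of model A over model B after 60 heads in 100 tosses}
\label{tab:coin}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lcc@{}}
\toprule
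\textbf{Recorded data} & \textbf{Fit minus average fit} & \textbf{MDL}\\
\midrule
Tosses only & $-17.9$ & $31.1$\\
Tosses and irrelevant labels & $\phantom{-}35.8$ & $31.1$\\
\bottomrule
\end{tabular*}
\par\smallskip
\parbox{\textwidth}{\footnotesize\textit{Notes:} Entries are score differences in nats. The exact values are $-10\log 6$ and $20\log 6$ in the first column and $60\log(2/3)+40\log 4$ in the second.}
\end{table}

The first contribution is a characterization (Theorem~\ref{thm:main}). Consider any rule that orders models after the data are observed. \textit{Sufficiency} asks that uninformative detail, such as the labels above, leave the order unchanged. \textit{Parsimony} asks that a restriction not be rejected when the unrestricted maximum-likelihood estimate satisfies it. \textit{No Prejudgment} asks that if one of two nested models can win, it can also lose. Apart from the rule that declares every comparison a tie, MDL is the only rule with these three properties. The last two can be replaced by extensions of Selten's own monotonicity and trivial-theory axioms. The functional form of the complexity penalty and its weight against fit are both conclusions of the theorem.

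The second contribution describes what else becomes possible when Sufficiency is weakened so as to accommodate Selten's measure (Theorem~\ref{thm:family}). Every continuous criterion then subtracts from the maximized log-likelihood a mixture of exponential averages of the model's fit over all possible datasets. The plain average gives predictive success and restrictiveness. The average with exponent one gives compression gain and Cueva's likelihood flexibility. Two applications follow.

\paragraph{Application 1: Model Recovery.} Within this family, MDL alone is consistent (Theorem~\ref{thm:recovery}). The failure of the other members is generic: on every outcome space, and for almost every true distribution, they eventually select a false distribution over the true one. In particular, no consistent member satisfies either of Selten's linearity axioms.

\paragraph{Application 2: Continuous Outcomes.} The characterization extends to densities, and so covers Gaussian models of certainty equivalents and discount factors (Theorem~\ref{thm:cont}). It also shows that the axioms cannot be extended to a model of infinite complexity. Restrictions such as a lower bound on the noise variance are therefore unavoidable.

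\medskip
The classical argument for the MDL code used here is its minimax regret \citep{Shtarkov1987,Grunwald2007}, which takes code length as the objective from the outset. Among axiomatic treatments, \citet{Gilboa2010} derive log-likelihood minus a complexity cost but leave the cost subjective, while \citet{Fudenberg2026} and \citet{Ellis2026} characterize measures of flexibility but not their tradeoff against fit. The closest result is Proposition~2.1 of \citet{Whitmeyer2026}, which obtains expected log-likelihood from invariance to irrelevant feedback, together with menu consistency, continuity, and a preference for the true distribution. His candidates are single distributions, so no complexity penalty arises. The invariance itself is the sufficiency principle \citep{Birnbaum1962}, and its role here resembles that of splitting claims in characterizations of proportional division \citep{ONeill1982}. Theorem~\ref{thm:family} builds on the representation of monotone additive statistics by \citet{Mu2024}.

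Section~\ref{sec:setup} states the axioms and Section~\ref{sec:main} characterizes MDL. Section~\ref{sec:family} describes the wider family and relates it to predictive success and restrictiveness. Sections~\ref{sec:recovery} and~\ref{sec:cont} contain the applications, and Section~\ref{sec:discussion} discusses the scope of the results. Two longer proofs are in the Appendix.

\section{Models, Codes, and Selection Criteria}
\label{sec:setup}

Until Section~\ref{sec:cont}, the outcome space $\X$ is finite. An outcome $x\in\X$ may be an entire dataset. A \emph{source} is a probability distribution on $\X$, and it is \emph{positive} if it has full support. A \emph{model} $\M$ is a closed set of sources, at least one of which is positive. A positive source $P$ is identified with the model $\{P\}$. The uniform source is $U$, and $\otimes$ denotes independent products.

The \emph{fit function}, \emph{complexity}, and \emph{normalized maximum likelihood} (NML) distribution of $\M$ are
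\[
\hP_\M(x)=\max_{P\in\M}P(x),\qquad
\COMP(\M)=\log\sum_{y\in\X}\hP_\M(y),\qquad
Q_\M(x)=\frac{\hP_\M(x)}{\sum_{y\in\X}\hP_\M(y)}.
\]
The description length of $x$ is $-\log Q_\M(x)$. For any $f:\X\to(0,1]$ with $\sum_y f(y)\geq1$, write
\[
\M[f]=\{P: P(y)\leq f(y)\text{ for all }y\}.
\]
This is a convex model. Its fit function is $f$, because after placing probability $f(x)$ on $x$ there is room for the remaining probability on the other outcomes.

A \emph{criterion} assigns to every finite $\X$ and every $x\in\X$ a complete and transitive relation $\succsim_x$ over the models on $\X$. It is \emph{degenerate} if all models are always tied. The \emph{MDL criterion} sets $\M\succsim_x\M'$ if and only if $Q_\M(x)\geq Q_{\M'}(x)$.

\subsubsection*{Uninformative detail}

A \emph{refinement} of $\X$ consists of a finite set $\mathcal Y$, a map $T:\mathcal Y\to\X$, and weights $k(y)>0$ that sum to one over $T^{-1}(x)$ for each $x$. It turns a source $P$ into $P^*(y)=k(y)P(T(y))$ and a model $\M$ into $\M^*=\{P^*:P\in\M\}$. Each outcome is thus split in proportions on which all sources agree.

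\begin{description}
\item[Sufficiency.] For every refinement and every $y$, $\M\succsim_{T(y)}\mathcal N$ if and only if $\M^*\succsim_y\mathcal N^*$.
\item[Noise Invariance.] The same equivalence holds for two special kinds of refinement: relabeling the outcomes, and appending an independent draw from a positive source $R$, which turns $\M$ into $\M\otimes R$.
\end{description}

The second axiom is weaker than the first. The rule in the first column of Table~\ref{tab:coin} satisfies it, as the labels there were attached to heads only.

\subsubsection*{Fit and flexibility}

The next two axioms carry Selten's requirements over to stochastic models. The first combines his Axioms~1 and~2, which reward hits and penalize area. The second extends his Axiom~5, under which the empty theory and the all-inclusive theory are equally successful. These are the only area theories that treat all outcomes alike.

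\begin{description}
\item[Monotonicity.] If $\hP_\M(x)\geq\hP_{\M'}(x)$ and $\hP_\M(y)\leq\hP_{\M'}(y)$ for all $y\neq x$, then $\M\succsim_x\M'$, with strict preference if the fit functions differ.
\item[Trivial Theories.] Any two models that are invariant under all permutations of $\X$ are tied at every outcome.
\end{description}

Monotonicity presumes that a model matters only through its fit function. The following alternative pair of axioms makes no such presumption and refers only to nested models.

\begin{description}
\item[Parsimony.] If $\M\subseteq\M'$ and $\hP_\M(x)=\hP_{\M'}(x)$, then $\M\succsim_x\M'$.
\item[No Prejudgment.] If $\M\subseteq\M'$ and one of the two is weakly preferred at every outcome, then they are tied at every outcome.
\end{description}

Call a criterion \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(I)] it satisfies Monotonicity and Trivial Theories;
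\item[(II)] it is nondegenerate and satisfies Parsimony and No Prejudgment.
\end{enumerate}

\section{A Characterization of MDL}
\label{sec:main}

\begin{theorem}\label{thm:main}
MDL satisfies Sufficiency, (I), and (II). It is the only admissible criterion that satisfies Sufficiency.
\end{theorem}

The proof rests on two lemmas. The first shows that the axioms force a criterion to treat each model as a code.

\begin{lemma}\label{lem:code}
An admissible criterion that satisfies Noise Invariance is nondegenerate, satisfies Parsimony, and has $\M\sim_xQ_\M$ for every $\M$ and $x$.
\end{lemma}

\begin{proof}
Nondegeneracy and Parsimony are part of (II) and follow from Monotonicity under (I). Two further facts are needed:
\begin{enumerate}
\item[(a)] models with the same fit function are tied at every outcome;
\item[(b)] a permutation-invariant model that contains $U$ is tied with $U$ at every outcome.
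\end{enumerate}
Both are immediate under (I). Suppose that (II) holds. A model with fit function $f$ is contained in $\M[f]$. It is weakly preferred to $\M[f]$ everywhere by Parsimony, and hence tied with it everywhere by No Prejudgment. This gives (a). In (b), relabeling shows that the two models are ranked in the same way at all outcomes, so No Prejudgment again applies.

Now let $s=e^{\COMP(\M)}\geq1$, choose an integer $N\geq s$, and let $\T$ be the model $\M[f]$ on $\{1,\dots,N\}$ with constant $f=s/N$. The models $\M\otimes U$ and $Q_\M\otimes\T$ both have fit function $(y,j)\mapsto\hP_\M(y)/N$. At the outcome $(x,1)$, therefore,
\begin{equation}\label{eq:chain}
\M\otimes U\;\sim\;Q_\M\otimes\T\;\sim\;Q_\M\otimes U .
\end{equation}
The first tie is (a). The second is (b), with a draw from $Q_\M$ appended as noise. Removing the common factor $U$ gives $\M\sim_xQ_\M$.
\end{proof}

The second lemma shows that, among single sources, probabilities assigned to unobserved outcomes are irrelevant. It uses only the ranking of positive sources.\footnote{The swapping device in the proof is adapted from standard arguments showing that groups of piecewise-affine interval maps are generated by involutions.}

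\begin{lemma}\label{lem:lik}
Under Sufficiency, positive sources with $P(x)=Q(x)$ are tied at $x$.
\end{lemma}

\begin{proof}
For any positive sources $P$ and $Q$, let $\rho=\rho(P,Q)$ be the distribution of the ratio $P/Q$ when the outcome is drawn from $Q$. On the support of $\rho$, consider the sources $z\mapsto z\rho(z)$ and $z\mapsto\rho(z)$. The refinement with $T=P/Q$ and $k(y)=Q(y)/\rho(T(y))$ turns them into $P$ and $Q$. Hence
\begin{equation}\label{eq:star}
\text{the ranking of $P$ and $Q$ at $x$ depends only on $\rho(P,Q)$ and $P(x)/Q(x)$.}
\end{equation}
Call a pair \emph{balanced} if $\rho(P,Q)=\rho(Q,P)$. If a balanced pair agrees at $x$, then \eqref{eq:star} makes $P\succsim_xQ$ equivalent to $Q\succsim_xP$, so the pair is tied by completeness.

Now fix $P$ and $Q$ with $P(x)=Q(x)$. On four copies of $\X$, let $[f_1,f_2,f_3,f_4]$ be the source that assigns $f_j(y)/4$ to $(y,j)$, and let $(x,4)$ be the observed outcome. Then
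\begin{equation}\label{eq:swap}
[P,P,Q,P]\;\sim\;[\tfrac12Q,\tfrac12Q,2P,P]\;\sim\;[Q,Q,P,P]\;\sim\;[Q,P,Q,P],
\end{equation}
because each consecutive pair agrees at $(x,4)$ and is balanced. For the first pair, taken in either order, the ratio equals $2P/Q$ under the measure $Q/4$, equals $Q/(2P)$ under the measure $P/2$, and equals one with the remaining probability $1/4$. For the second pair, in either order, the ratio takes the values $2$, $1/2$, and $1$ with probabilities $1/4$, $1/2$, and $1/4$. The sources in the third pair are exchanged by swapping copies 2 and 3.

The two ends of \eqref{eq:swap} differ by replacing $P$ with $Q$ in one copy. Their ratio has distribution $\frac14\rho(P,Q)+\frac34\delta_1$, where $\delta_1$ is the point mass at one, and its observed value is one. The same is true of each step in
\[
[P,P,P,P],\quad[Q,P,P,P],\quad[Q,Q,P,P],\quad[Q,Q,Q,P],\quad[Q,Q,Q,Q].
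\]
By \eqref{eq:star}, every step is a tie. The first and last sources are refinements of $P$ and $Q$, so $P\sim_xQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A refinement multiplies every model's NML probability by the same factor $k(y)$, so MDL satisfies Sufficiency. Monotonicity and Parsimony follow from the formula for $Q_\M$. Permutation-invariant models have $Q_\M=U$, which gives Trivial Theories. No Prejudgment holds because one probability distribution cannot lie weakly above another unless they are equal.

Conversely, take an admissible criterion satisfying Sufficiency. Let $P,Q$ be positive sources on $\X$ and $P',Q'$ positive sources on $\X'$, with $P(x)/Q(x)=P'(x')/Q'(x')$. Lemma~\ref{lem:lik} ties $P\otimes Q'$ with $Q\otimes P'$ at $(x,x')$. Consequently,
\[
P\succsim_xQ\iff P\otimes Q'\succsim_{(x,x')} Q\otimes Q'\iff Q\otimes P'\succsim_{(x,x')} Q\otimes Q'\iff P'\succsim_{x'}Q'.
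\]
There is thus a single set $G\subseteq(0,\infty)$ such that $P\succsim_xQ$ exactly when $P(x)/Q(x)\in G$. By transitivity, $G$ is closed under multiplication.

Given $z\geq1$, choose $N>z$ and let $\T$ be the model $\M[f]$ on $\{1,\dots,N\}$ with constant $f=z/N$. It contains a positive source $P$ with $P(1)=z/N$. Parsimony and Lemma~\ref{lem:code} give $P\succsim_1\T\sim_1U$, so $z\in G$. If $G$ also contained some $z<1$, it would contain $[z^n,\infty)$ for every $n$. All positive sources would then be tied, and by Lemma~\ref{lem:code} so would all models, contrary to nondegeneracy. Hence $G=[1,\infty)$. By Lemma~\ref{lem:code}, $\M\succsim_x\M'$ if and only if $Q_\M(x)\geq Q_{\M'}(x)$.
\end{proof}

Every auxiliary model in this proof is convex or is a refinement of the model under study. The theorem therefore remains true on any class of models that contains the convex ones and is closed under refinement, such as the class of parametric models.

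\subsubsection*{What other criteria give up}

None of the three axioms in the characterization via (II) can be dropped. Fit minus average fit satisfies (II), by Theorem~\ref{thm:family} below, but violates Sufficiency. Ranking models by $\hP_\M(x)$ alone violates only No Prejudgment. AIC and BIC violate it too, since they never favor the smaller of two nested models with equally many parameters. Bayes factors give up Parsimony, whichever priors are used.\footnote{\citet{Heck2015} document related differences between Bayes factors and NML in binomial models with order constraints.}

\begin{remark}\label{rem:bayes}
No criterion that assigns a prior to each model and ranks models by marginal likelihood satisfies Parsimony.
\end{remark}

\begin{proof}
On three outcomes, let $P_i$ assign $0.2$ to outcome $i$ and $0.4$ to each of the others. Deleting $P_i$ from $\M=\{P_1,P_2,P_3\}$ leaves the fit function unchanged. Parsimony requires the marginal likelihood of the smaller model to be at least that of $\M$ at every outcome, so the two coincide. The former equals $0.4$ at outcome $i$ under every prior. The marginal likelihood of $\M$ would then sum to $1.2$.
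\end{proof}

For a Bayesian criterion that satisfies the other two axioms, give each model a prior that maximizes the mutual information between source and outcome. The marginal likelihood is then unique, by strict concavity of entropy, and refinements leave mutual information unchanged.

\section{Alternatives to MDL in Economics}
\label{sec:family}

Area and restrictiveness are both computed from a uniform distribution over possible data, so they change when outcomes are split unevenly. To bring them into the analysis, this section weakens Sufficiency to Noise Invariance and adds a counterpart of Selten's Axiom~3.

\begin{description}
\item[Continuity.] For every positive source $Q$ and every $x$, the sets $\{P:P\succsim_xQ\}$ and $\{P:Q\succsim_xP\}$ are closed within the set of positive sources.
\end{description}

For $v:\X\to\mathbb R$ and real $t\neq0$, define the exponential average
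\[
K_t(v)=\frac1t\log\Bigl(\frac1{|\X|}\sum_{y\in\X}e^{tv(y)}\Bigr).
\]
Let $K_{-\infty}(v)$, $K_0(v)$, and $K_\infty(v)$ be the minimum, mean, and maximum of $v$, so that $K_t(v)$ is continuous in $t\in[-\infty,\infty]$. Each Borel probability measure $\mu$ on $[-\infty,\infty]$ defines a score
\begin{equation}\label{eq:score}
S_\mu(\M,x)=\log\hP_\M(x)-\int K_t(\log\hP_\M)\,d\mu(t).
\end{equation}
The point mass $\delta_0$ gives fit minus average fit. The point mass $\delta_1$ gives $\log|\X|+\log Q_\M(x)$, the number of nats saved relative to the uniform code, and hence MDL.

\begin{theorem}\label{thm:family}
Let a criterion be admissible and satisfy Noise Invariance.
\begin{enumerate}
\item[(i)] There is a unique $\mu$ such that $S_\mu(\M,x)>S_\mu(\M',x)$ always implies $\M\succ_x\M'$.
\item[(ii)] If the criterion also satisfies Continuity, it is represented by $S_\mu$, and $\mu(\mathbb R)>0$.
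\end{enumerate}
Conversely, whenever $\mu(\mathbb R)>0$, the criterion represented by $S_\mu$ satisfies (I), (II), Noise Invariance, and Continuity.
\end{theorem}

Appendix~\ref{app:family} gives the proof. One measure $\mu$ serves for all outcome spaces, although the axioms compare models only within a given experiment and at a given outcome.

\subsection{Predictive Success}

Let $|\X|=I\geq2$. \citet{Cueva2026} represents an area theory $\mathcal A\subseteq\X$ by the model consisting of $U$ and the point masses on $\mathcal A$. Its fit is $1$ on $\mathcal A$ and $1/I$ elsewhere. Consider a sample with hit rate $r$, and let $a=|\mathcal A|/I$ be the area. Averaging \eqref{eq:score} over the observations and dividing by $\log I$ gives
\[
g_\mu(r,a)=r-\int\varphi_t(a)\,d\mu(t),\qquad
\varphi_t(a)=\frac{\log[1+(I^t-1)a]}{t\log I},
\]
with $\varphi_t$ defined by its limits at $t=0,\pm\infty$. At $\mu=\delta_0$ this is Selten's $r-a$, and at $\mu=\delta_1$ it is compression gain. For example, in Cueva's analysis of the data of \citet{Miettinen2020}, Homo Moralis has $I=8$, $r=53/96$, and $a=3/8$. Its score under $\delta_t$ falls from $0.177$ at $t=0$ to $-0.067$ at $t=1$, and changes sign near $t=0.7$.

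Selten's Axiom~4 requires comparisons to depend only on differences in $r$ and in $a$. His Axiom~6 requires the measure to be affine under pooling. Cueva shows that $g_{\delta_1}$ violates both, and this finding extends to every member of the family but one.

\begin{remark}\label{rem:linear}
As a function on $[0,1]^2$, $g_\mu$ satisfies Axiom~4 or Axiom~6 only if $\mu=\delta_0$.
\end{remark}

\begin{proof}
Either axiom forces $\int\varphi_t\,d\mu$ to have equal increments over the three thirds of $[0,1]$. The third difference $\varphi_t(1)-3\varphi_t(2/3)+3\varphi_t(1/3)-\varphi_t(0)$ must then integrate to zero. It equals zero at $t=0$ and one at $t=\pm\infty$. At every other $t$ it is positive, because
\[
\varphi_t'''(a)=\frac{2(I^t-1)^3}{t\,[1+(I^t-1)a]^3\log I}>0 .\qedhere
\]
\end{proof}

\subsection{Completeness and Restrictiveness}

Let $\X$ be a finite eligible set and $Y$ a uniform draw from it. Suppose that the source $P_\theta(y)$ is proportional to $\exp\{-\beta d(\theta,y)\}$, where $d$ is a discrepancy, $\beta>0$, and the normalizing constant does not depend on $\theta$. With $d(\Theta,y)=\min_\theta d(\theta,y)$,
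\[
S_{\delta_0}(\M,x)=\beta\,\bigl\{\mathbb E[d(\Theta,Y)]-d(\Theta,x)\bigr\}.
\]
The first term in braces is the numerator of restrictiveness, and the second is the model's error on the observed data. The penalty in $S_{\delta_1}$ is instead $\log\mathbb E[\hP_\M(Y)]$, the logarithm of the numerator of Cueva's likelihood flexibility. The two notions of flexibility are thus the values at $t=0$ and $t=1$ of a single curve.

Cueva's Remarks~2 and~3 show that MDL trades off fit against likelihood flexibility. The next remark shows that every monotone criterion satisfying Sufficiency must use the same two quantities, however it treats trivial theories.

\begin{remark}\label{rem:pareto}
Under Monotonicity and Sufficiency, $\M\succsim_x\M'$ whenever $\hP_\M(x)\geq\hP_{\M'}(x)$ and $\COMP(\M)\leq\COMP(\M')$.
\end{remark}

\begin{proof}
Suppose first that both are equalities, so that $Q_\M(x)=Q_{\M'}(x)$. The first tie in \eqref{eq:chain} needs only Monotonicity, and it holds for both models with the same $\T$. Ranking positive sources $P$ by the position of $P\otimes\T$ at $(x,1)$ satisfies Sufficiency. Lemma~\ref{lem:lik} therefore ties $Q_\M\otimes\T$ with $Q_{\M'}\otimes\T$, and so $\M\sim_x\M'$.

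In general, let $s=e^{\COMP(\M')}$ and $N\geq s+1$. Start from the fit function of $\M\otimes U$ on $\X\times\{1,\dots,N\}$. Lower its value at $(x,1)$ to $\hP_{\M'}(x)/N$, and raise the other values, keeping them at most one, until the total is $s$. For the resulting function $f$, Monotonicity and the first case give $\M\otimes U\succsim\M[f]\sim\M'\otimes U$ at $(x,1)$.
\end{proof}

\section{Application 1: Model Recovery}
\label{sec:recovery}

Cueva's simulations judge criteria by how often they recover the data-generating model. In large samples, this test also singles out MDL. For $n$ independent observations, a model $\M$ becomes $\M^{(n)}=\{P^{\otimes n}:P\in\M\}$. A criterion is \emph{consistent} if, whenever the data are drawn from some $P\in\M\setminus\M'$, it almost surely prefers $\M^{(n)}$ strictly to $\M'^{(n)}$ for all large $n$.

\begin{theorem}\label{thm:recovery}
Every admissible criterion that satisfies Noise Invariance falls into exactly one of two cases.
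\begin{enumerate}
\item[(i)] It agrees with MDL whenever description lengths differ, and it is consistent.
\item[(ii)] On every outcome space with at least two elements, and for Lebesgue-almost every source $P$, there is a positive source $Q\neq P$ with the following property. When the data are drawn from $P$, the criterion almost surely prefers $Q^{\otimes n}$ strictly to $P^{\otimes n}$ for all large $n$.
\end{enumerate}
In particular, MDL is the only consistent admissible criterion that satisfies Noise Invariance and Continuity.
\end{theorem}

Appendix~\ref{app:recovery} gives the proof. The consistency of MDL is well known \citep{Grunwald2007}; the new part is the failure of all the alternatives. The reason is that $K_1(\log P)$ takes the same value for all sources, because probabilities sum to one. Any other penalty in \eqref{eq:score} varies across sources. The variation grows in proportion to $n$, at the same rate as the evidence, so it is never overturned for a suitably close rival.

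Together with Remark~\ref{rem:linear}, this explains why compression gain violates Selten's linearity axioms. The only member of the family that satisfies either of them is $S_{\delta_0}$. In the example of Table~\ref{tab:coin}, that criterion selects the false model B whenever heads outnumber tails, however long the experiment runs.

\section{Application 2: Continuous Outcomes}
\label{sec:cont}

Now let an outcome space be a separable metric space with a $\sigma$-finite Borel measure $\nu$ that is positive on nonempty open sets. A source is a continuous density with respect to $\nu$. A model is a set of sources, at least one of them everywhere positive, for which the maximum $\hP_\M(x)$ is attained at every $x$ and is continuous in $x$. The model is \emph{regular} if $\int\hP_\M\,d\nu<\infty$, in which case $Q_\M=\hP_\M/\int\hP_\M\,d\nu$. Gaussian regression models with compact parameter sets, continuous means, and variances bounded away from zero are regular.

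A refinement consists of continuous maps $T:\mathcal Y\to\X$ and $k:\mathcal Y\to(0,\infty)$ such that $\int_{T^{-1}(B)}k\,d\nu_{\mathcal Y}=\nu_\X(B)$ for every Borel set $B$. This covers changes of variables, and it reduces to the earlier definition for finite sets with counting measure. The axioms are otherwise unchanged.

\begin{theorem}\label{thm:cont}
\begin{enumerate}
\item[(i)] On regular models, MDL is the only nondegenerate criterion that satisfies Sufficiency, Parsimony, and No Prejudgment.
\item[(ii)] No extension of MDL to a model of infinite complexity satisfies both Parsimony and No Prejudgment.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) MDL satisfies Sufficiency and Parsimony as before. If one NML density lies weakly above another, they agree almost everywhere, and hence everywhere by continuity. This gives No Prejudgment.

The uniqueness proof of Section~\ref{sec:main} applies with two changes. In fact (a) of Lemma~\ref{lem:code}, use the union of the two models in place of $\M[f]$. It is a regular model with the same fit function. To obtain \eqref{eq:star}, take as outcome space the support of $\rho$ in $(0,\infty)$, with measure $\rho$ and densities $z\mapsto z$ and $z\mapsto1$. The map $T=P/Q$ takes its values in this support, since it is continuous and nonempty open sets have positive probability under $Q$. With $k=Q$, it refines the two densities into $P$ and $Q$. The remaining steps use only finite outcome spaces and products of outcome spaces.

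(ii) Suppose that $\int\hP_\M\,d\nu=\infty$, and fix a positive $P\in\M$ and an outcome $x$. For each rational $q$, the set $\{\hP_\M>q\}$ is a union of open sets $\{P'>q\}$ with $P'\in\M$, and by separability countably many of them suffice. Thus $\hP_\M$ is the supremum of countably many sources in $\M$. By monotone convergence, there is a finite $\M_0\subseteq\M$ that contains $P$, contains a maximizer at $x$, and has $\int\hP_{\M_0}\,d\nu>\hP_\M(x)/P(x)$. MDL gives $P\succ_x\M_0$, and Parsimony gives $\M_0\succsim_x\M$. Since $x$ was arbitrary, $P$ beats $\M$ at every outcome, which violates No Prejudgment.
\end{proof}

In the risk and time applications of \citet{Cueva2026}, complexity diverges unless the standard deviation of the noise is bounded away from zero. Part (ii) shows that the difficulty cannot be removed by a better normalization.\footnote{To apply the theorem to a Gaussian model without such a bound, first delete the null set of datasets that the model fits exactly.} The analyst must restrict the model, record the data at finite precision, or give up one of the axioms.

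\section{Discussion}
\label{sec:discussion}

This paper gives two arguments that lead to the same criterion. The first holds at every sample size: a ranking of models that ignores uninformative detail and treats nested models in the two ways required must order them by description length. The second is asymptotic: in a family wide enough to contain predictive success and a restrictiveness-based score, only description length is consistent. Compression gain thereby acquires the kind of foundation that Selten provided for hit rate minus area.

The results have limits. They concern exact NML rather than its Fisher-information approximation, which can assign a submodel greater complexity than the model containing it \citep{Navarro2004}. They take the models as given, and so do not determine the error structure or whether parameters should vary across subjects. They do not claim that MDL maximizes recovery rates in finite samples. Finally, they apply to complete rankings. \citet{Fudenberg2026} report fit and flexibility separately by design, and Theorem~\ref{thm:recovery} is no objection to that descriptive use of restrictiveness.

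\appendix

\section{Proof of Theorem~\ref{thm:family}}
\label{app:family}

The separation argument in Step~3 follows the approach of \citet{Mu2024}, whose Theorem~1 represents monotone additive statistics as mixtures of exponential averages. Here no numerical statistic is given, so one has to be constructed from the rankings. For a bounded random variable $Z$, write $K_t(Z)=\frac1t\log\mathbb E[e^{tZ}]$, extended to $t=0,\pm\infty$ as before. The proof uses one external result.

\begin{quote}
\citet[Section~2]{Aubrun2009}. If $Z$ and $Z'$ are bounded and $K_t(Z)<K_t(Z')$ for all $t\in[-\infty,\infty]$, then for all large $m$ the sum of $m$ independent copies of $Z'$ first-order stochastically dominates the sum of $m$ independent copies of $Z$.
\end{quote}

Since $K_t(v+c)=K_t(v)+c$ for constants $c$, we have $S_\mu(\M,x)=S_\mu(Q_\M,x)$. By Lemma~\ref{lem:code}, it is enough to prove (i) and (ii) for positive sources. Given such a source $P$ and an observed outcome $x$, let $Y$ be uniform on $\X$ and define
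\[
Z_P=\log\frac{P(Y)}{P(x)},\qquad \kappa_P(t)=K_t(Z_P),\qquad\text{so that}\qquad S_\mu(P,x)=-\int\kappa_P\,d\mu .
\]
The variable $Z_{P\otimes R}$ is the sum of independent copies of $Z_P$ and $Z_R$. Hence $\kappa_{P\otimes R}=\kappa_P+\kappa_R$.

\paragraph{Step 1: Dominance.} \emph{If $P$ and $P'$ are sources on $\X$ and $Z_{P'}$ stochastically dominates $Z_P$, then $P\succsim_xP'$.}

A transposition that fixes $x$ exchanges a source with its transposed version. By relabeling and completeness, the two are tied at $x$. The same then holds for every permutation that fixes $x$.

For each $c$, dominance says that the vector $P/P(x)$ has no more entries above $c$ than the vector $P'/P'(x)$. Both equal one at $x$, so this remains true when that coordinate is deleted. After a permutation fixing $x$, we may therefore assume that $P\leq f$, where $f=P'\cdot P(x)/P'(x)$. Choose an integer $N\geq\max f$ and put $\tilde f(y,j)=f(y)/N$ on $\X\times\{1,\dots,N\}$. The model $\M[\tilde f]$ contains $P\otimes U$, has the same fit at $(x,1)$, and has NML distribution $P'\otimes U$. Parsimony and Lemma~\ref{lem:code} give $P\otimes U\succsim_{(x,1)}P'\otimes U$, and so $P\succsim_xP'$.

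\paragraph{Step 2: Products.} If $P\succsim_xP'$ and $R\succsim_yR'$, Noise Invariance gives
\[
P\otimes R\;\succsim_{(x,y)}\;P'\otimes R\;\succsim_{(x,y)}\;P'\otimes R'.
\]
The overall preference is strict if either of the original ones is.

\paragraph{Step 3: Existence.} Let $W$ be the set of functions $\kappa_{P'}-\kappa_P$ with $P\succsim_xP'$, taken over all outcome spaces and outcomes. It is a subset of the space of continuous functions on $[-\infty,\infty]$, and by Step~2 it is closed under addition.

No element of $W$ is everywhere negative. Suppose instead that $P\succsim_xP'$ and $\kappa_{P'}<\kappa_P$ everywhere. By nondegeneracy and Lemma~\ref{lem:code}, there are positive sources with $R\succ_yR'$. Put $A=P^{\otimes n}\otimes R$ and $A'=P'^{\otimes n}\otimes R'$. By compactness, $\kappa_{A'}<\kappa_A$ everywhere when $n$ is large. The result of Aubrun and Nechita and Step~1 then give $A'^{\otimes m}\succsim A^{\otimes m}$ for large $m$. Step~2 gives $A^{\otimes m}\succ A'^{\otimes m}$, a contradiction.

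If a convex combination of elements of $W$ were everywhere negative, so would be one with rational weights, and hence so would an element of $W$. The convex hull of $W$ is therefore disjoint from the open convex cone of everywhere negative functions. By the separation and Riesz representation theorems, there is a probability measure $\mu$ with $\int w\,d\mu\geq0$ for all $w\in W$. Thus $P\succsim_xP'$ implies $S_\mu(P,x)\geq S_\mu(P',x)$. By completeness, this is the property in (i).

\paragraph{Step 4: Uniqueness.} For real $c$, let $R_c$ be the source proportional to $(1,e^c)$, with the first outcome observed. Then $\kappa_{R_c}-\kappa_{R_{-c}}=c$ identically. The score of $P\otimes R_{-c}$ exceeds that of $U\otimes R_c$ by $c-\int\kappa_P\,d\mu$. If two measures with the property in (i) gave different values of $\int\kappa_P\,d\mu$, a number $c$ between those values would produce opposite strict rankings. So the criterion determines $\int K_t(v)\,d\mu(t)$ for every $v$.

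Fix $s>0$. Let $v$ equal $L=(\log N)/s$ at one of $N$ outcomes and zero at the others. As $N\to\infty$, the ratio $K_t(v)/L\in[0,1]$ tends to $(1-s/t)^+$ for $t\in(0,\infty]$ and to zero for $t\leq0$. Hence the criterion determines $\int_{(0,\infty]}(u-1/t)^+\,d\mu(t)$ for all $u=1/s>0$. The right derivative of this integral in $u$ is $\mu([1/u,\infty])$. This determines $\mu$ on $(0,\infty]$. The same argument with $-v$ determines it on $[-\infty,0)$, and the remaining mass lies at zero.

\paragraph{Step 5: Ties.} Assume Continuity, and let $S_\mu(P,x)=S_\mu(P',x)$. For $0\leq\varepsilon<1$, let $E_\varepsilon$ be proportional to $(e^{-1-\varepsilon},1,e^{1-\varepsilon})$, with the middle outcome observed. For $\varepsilon>0$ we have $\kappa_{E_\varepsilon}<\kappa_{E_0}$ on all of $[-\infty,\infty]$, so (i) gives $P\otimes E_\varepsilon\succ P'\otimes E_0$. Letting $\varepsilon\to0$ and removing the factor $E_0$ yields $P\succsim_xP'$. By symmetry the two are tied, so $S_\mu$ represents the criterion.

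Suppose that $\mu(\mathbb R)=0$. Take $P=(\frac16,\frac13,\frac12)$ and $f=(\frac16,\frac25,\frac12)$, which have the same minimum and maximum. Then $\M[f]$ ties with $P$ at the first and third outcomes and beats it at the second. This violates both Monotonicity and No Prejudgment, which completes the proof of (ii).

\paragraph{Step 6: Converse.} Let $\mu(\mathbb R)>0$. Noise Invariance follows from the symmetry and additivity of $K_t$. Continuity follows from $|K_t(v)-K_t(v')|\leq\max|v-v'|$. Permutation-invariant models have constant fit and so score zero. Writing $v=\log\hP_\M$, we have $S_\mu(\M,x)=-\int K_t(v-v(x))\,d\mu(t)$. Each $K_t$ is increasing, strictly so for finite $t$. This gives Monotonicity, and hence Parsimony and nondegeneracy.

Finally, let $v'=\log\hP_{\M'}$. If $v-v'$ is constant, the two models are tied everywhere. Otherwise $\M$ wins strictly at an outcome that maximizes $v-v'$ and loses strictly at one that minimizes it. This gives No Prejudgment. \qed

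\section{Proof of Theorem~\ref{thm:recovery}}
\label{app:recovery}

Let $\mu$ be the measure in Theorem~\ref{thm:family}(i). We show that case (i) holds if $\mu=\delta_1$ and that case (ii) holds otherwise. The cases are exclusive because (ii) contradicts consistency. The final claim of the theorem then follows from Theorem~\ref{thm:family}(ii).

\paragraph{The case $\mu=\delta_1$.} The criterion agrees with MDL whenever description lengths differ. There are at most $(n+1)^{|\X|}$ empirical distributions, and the samples with a given one contribute at most one to the sum of maximized likelihoods. Hence $0\leq\COMP(\M^{(n)})\leq|\X|\log(n+1)$. If $q_n$ is the empirical distribution, the description length under $\M'^{(n)}$ exceeds that under $\M^{(n)}$ by at least
\[
n\Bigl[\min_{P'\in\M'}D_{\mathrm{KL}}(q_n\|P')-D_{\mathrm{KL}}(q_n\|P)\Bigr]-|\X|\log(n+1).
\]
Almost surely $q_n\to P$ and $D_{\mathrm{KL}}(q_n\|P)\to0$. Since $\M'$ is closed and excludes $P$, Pinsker's inequality keeps the minimum away from zero. The difference therefore tends to infinity.

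\paragraph{The case $\mu\neq\delta_1$.} Fix a nonconstant $w:\X\to\mathbb R$ and let $P_s$ be proportional to $e^{sw}$. Define
\[
\psi(s)=\sum_yP_s(y)w(y)=\frac{\sum_yw(y)e^{sw(y)}}{\sum_ye^{sw(y)}} .
\]
This function increases strictly from $\psi(-\infty)=\min w$ to $\psi(\infty)=\max w$. For $s>0$ and every $t\in[-\infty,\infty]$, the derivative of $K_t(sw)$ in $s$ is $\psi(ts)$. When the truth is $P_s$, the expected score of $P_u$ on one observation is $u\psi(s)-\int K_t(uw)\,d\mu(t)$. Its derivative at $u=s$ is
\[
D(s)=\psi(s)-\int\psi(ts)\,d\mu(t).
\]
If $D(s)\neq0$, some $Q=P_u$ has a strictly higher expected score than $P_s$. Scores add over independent observations, so the strong law of large numbers gives the conclusion of (ii) for $P=P_s$. It remains to show that $D$ rarely vanishes.

\emph{$D$ is not identically zero.} Suppose that it is. Letting $s\to\infty$ gives $\mu((0,\infty])=1$, and letting $s\to0$ then gives $\mu(\{\infty\})=0$. Let $V$ have the distribution function
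\[
F(u)=\frac{\psi(e^u)-\psi(0)}{\psi(\infty)-\psi(0)},
\]
and let $\tau\sim\mu$ be independent of $V$. The identity $D=0$ reads $F(u)=\mathbb E[F(u+\log\tau)]$, so $V$ and $V-\log\tau$ have the same distribution. The characteristic function of $V$ is nonzero near the origin, so that of $\log\tau$ equals one there. This forces $\tau=1$ almost surely, contrary to $\mu\neq\delta_1$.

\emph{$D$ is analytic.} For some $\varepsilon>0$,
\begin{equation}\label{eq:sector}
\Bigl|\sum_ye^{zw(y)}\Bigr|\geq\frac13\sum_y\bigl|e^{zw(y)}\bigr|\qquad\text{whenever }|\operatorname{Im}z|<\varepsilon|\operatorname{Re}z|.
\end{equation}
Indeed, there is a constant $C$ such that, when $|\operatorname{Re}z|\geq C$, the terms of largest modulus are equal to one another and together have at least twice the total modulus of the rest. When $|\operatorname{Re}z|<C$, a small $\varepsilon$ keeps the argument of every term within $\pi/3$ of zero. By \eqref{eq:sector}, $\psi$ extends to a bounded holomorphic function on this double sector. The functions $s\mapsto\psi(ts)$ are thus holomorphic and uniformly bounded on its right half, and so $D$ is holomorphic there.

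It follows that $D$ has at most countably many zeros in $(0,\infty)$. The map from $v$ to the source proportional to $e^v$ is a diffeomorphism from the hyperplane $\sum_yv(y)=0$ onto the positive sources. The set of $v=sw$ at which $D$ vanishes is Borel and meets each ray from the origin in a countable set. By integration in polar coordinates it is null, which proves (ii). \qed

\begin{thebibliography}{99}

\bibitem[Aubrun and Nechita(2009)]{Aubrun2009}
Aubrun, G. and Nechita, I. (2009). Stochastic domination for iterated convolutions and catalytic majorization. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 45(3):611--625. arXiv:0707.0211.

\bibitem[Birnbaum(1962)]{Birnbaum1962}
Birnbaum, A. (1962). On the foundations of statistical inference. \emph{Journal of the American Statistical Association}, 57(298):269--306.

\bibitem[Cueva(2026)]{Cueva2026}
Cueva, C. (2026). Theory as data compression. arXiv:2608.25009.

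\bibitem[Ellis and Neff(2026)]{Ellis2026}
Ellis, K. and Neff, S. (2026). Model complexity and restrictiveness. arXiv:2610.00784.

\bibitem[Fudenberg et~al.(2026)]{Fudenberg2026}
Fudenberg, D., Gao, W., and Liang, A. (2026). How flexible is that functional form? Quantifying the restrictiveness of theories. \emph{Review of Economics and Statistics}. arXiv:2007.09213.

\bibitem[Fudenberg et~al.(2022)]{Fudenberg2022}
Fudenberg, D., Kleinberg, J., Liang, A., and Mullainathan, S. (2022). Measuring the completeness of economic models. \emph{Journal of Political Economy}, 130(4):956--990.

\bibitem[Gilboa and Schmeidler(2010)]{Gilboa2010}
Gilboa, I. and Schmeidler, D. (2010). Simplicity and likelihood: An axiomatic approach. \emph{Journal of Economic Theory}, 145:1757--1775.

\bibitem[Gr\"unwald(2007)]{Grunwald2007}
Gr\"unwald, P.~D. (2007). \emph{The Minimum Description Length Principle}. MIT Press.

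\bibitem[Heck et~al.(2015)]{Heck2015}
Heck, D.~W., Wagenmakers, E.-J., and Morey, R.~D. (2015). Testing order constraints: Qualitative differences between Bayes factors and normalized maximum likelihood. \emph{Statistics \& Probability Letters}, 105:157--162.

\bibitem[Miettinen et~al.(2020)]{Miettinen2020}
Miettinen, T., Kosfeld, M., Fehr, E., and Weibull, J. (2020). Revealed preferences in a sequential prisoners' dilemma: A horse-race between six utility functions. \emph{Journal of Economic Behavior \& Organization}, 173:1--25.

\bibitem[Mu et~al.(2024)]{Mu2024}
Mu, X., Pomatto, L., Strack, P., and Tamuz, O. (2024). Monotone additive statistics. \emph{Econometrica}, 92(4):995--1031.

\bibitem[Navarro(2004)]{Navarro2004}
Navarro, D.~J. (2004). A note on the applied use of MDL approximations. \emph{Neural Computation}, 16(9):1763--1768.

\bibitem[O'Neill(1982)]{ONeill1982}
O'Neill, B. (1982). A problem of rights arbitration from the Talmud. \emph{Mathematical Social Sciences}, 2(4):345--371.

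\bibitem[Selten(1991)]{Selten1991}
Selten, R. (1991). Properties of a measure of predictive success. \emph{Mathematical Social Sciences}, 21(2):153--167.

\bibitem[Shtarkov(1987)]{Shtarkov1987}
Shtarkov, Y.~M. (1987). Universal sequential coding of single messages. \emph{Problems of Information Transmission}, 23(3):175--186.

\bibitem[Whitmeyer(2026)]{Whitmeyer2026}
Whitmeyer, M. (2026). How to pick a model if you must. arXiv:2610.38170.

\end{thebibliography}

\end{document}
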